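\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\title{Identifying Yamada's Rational Balls with One Canceling Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lens space $L(p^2,pq-1)$ bounds both the ball $B_{p,q}$ of the rational
blow-down and a rational ball $A_{m,n}$ constructed by Yamada. Williams proved
that $A_{m,n}$ is a Stein filling of the standard contact structure and that the
two balls are diffeomorphic. We give a short proof of his theorem. Adding one
canceling pair presents $A_{m,n}$ as a punctured torus times a disk with two
2-handles attached, and canceling the original 2-handle instead of the new one
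leaves $B_{p,q}$. The proof involves no induction, no invariants of plane fields,
and no classification of contact structures or of their fillings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given coprime integers $p>q\geq1$, draw the $(p,q)$-torus knot as a closed braid
on $p$ strands, give it framing $pq-1$, and put a dot on the braid axis. This
Kirby diagram defines a rational homology ball $B_{p,q}$ with boundary
$L(p^2,pq-1)$. It is the handle decomposition found by Lekili and Maydanskiy
\cite{LM} for the balls of Casson and Harer \cite{CH}, which are the balls used in
the rational blow-down \cite{FS,Park}.

Yamada \cite{Yam} constructed a second family. Let $a$ and $b$ be a meridian and
a longitude of the standard torus in $S^3$, oriented so that the torus induces
the framing $xy$ on a simple closed curve of class $xa+yb$. A neighborhood $F$ of
$a\cup b$ in the torus is a once-punctured torus, made of a disk and two bands.
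The two band ends through which $a$ and $b$ leave the disk are adjacent. Let
$\alpha$ be an arc across the disk separating them from the other two ends, and
let $u$ be the unknot encircling them, so that $u$ bounds a disk $\Delta$ meeting
$F$ transversely in $\alpha$ and nowhere else. For coprime $m,n\geq1$, let
$K\subset F$ be the simple closed curve of class $ma+nb$, which runs $m$ times
over one band and $n$ times over the other. The rational ball $A_{m,n}$ is
obtained by putting a dot on $u$ and attaching a 2-handle along $K$ with framing
$mn$.

Yamada showed that the two families have the same boundaries, and Kadokami and
Yamada \cite[Problem 1.9]{KY} asked whether the 4-manifolds themselves agree.
Williams answered this with the following theorem, which we reprove.

\begin{thm}[\cite{Wil}, Theorem 1.1]\label{thm:main}
Let $m,n\geq1$ be coprime. Then $\partial A_{m,n}$ is a lens space, and $A_{m,n}$
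has a Stein structure whose induced contact structure is contactomorphic to the
standard one, $\bar\xi_{st}$. Moreover, $A_{m,n}$ is diffeomorphic to $B_{p,q}$ if
and only if $\partial A_{m,n}$ is diffeomorphic to $\partial B_{p,q}$.
\end{thm}

\noindent
We obtain Theorem \ref{thm:main} from a direct identification of the two
4-manifolds. Consider $F\times D^2$ with two 2-handles, one along $K$ and one along
the curve $c$ of class $b-a$. With only the handle along $c$ attached, we get
$S^1\times B^3$, and $K$ sits in its boundary as in Yamada's diagram. With only
the handle along $K$ attached, we again get $S^1\times B^3$, and now $c$ lies on a
Heegaard torus of the boundary. Reading off the slope of $c$ gives:

\begin{thm}\label{thm:diffeo}
Let $m,n\geq1$ be coprime. Put $p=m+n$, and define $q$ by $0<q<p$ and
$qn\equiv1\pmod p$. Then there is an orientation-preserving diffeomorphism
$f:B_{p,q}\to A_{m,n}$.
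\end{thm}

\noindent
The construction also yields Williams's statement about carving
\cite[Theorem 1.2 and Corollary 1.3]{Wil}. Here carving means removing a
neighborhood of a properly embedded disk \cite{Akb}.

\begin{cor}\label{cor:carving}
The map $f$ takes the belt circle of the 2-handle of $B_{p,q}$ to an unknot
encircling one band of $F$. Carving $A_{m,n}$ along this unknot leaves
$S^1\times B^3$.
\end{cor}

Williams proves Theorem \ref{thm:main} by moving $K$ into Legendrian position,
constructing a boundary diffeomorphism through two inductions along the Euclidean
algorithm, and comparing Gompf's invariants \cite{Gom} across it. He then applies
the classification theorems of Honda \cite{Hon} and Lisca \cite{Lis}. His second
route to a diffeomorphism, by carving, uses the same two inductions and follows a
spin structure through them. His comparison of invariants can now be replaced by
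the fact that a contact lens space with a symplectic rational ball filling is
universally tight \cite[Proposition A.1]{GoS}, \cite{Fos}. That shortcut still
needs the Legendrian diagram, the identification of $\partial A_{m,n}$, and both
classification theorems.

None of these steps is needed here. Besides elementary handle theory, we use the
classification of lens spaces and Lekili and Maydanskiy's Stein structure on
$B_{p,q}$, which is also an input to \cite{Wil}. Two of our ingredients have
earlier counterparts. Baker, Buck and Lecuona \cite{BBL} describe Yamada's knots
as curves on the fiber of a genus one fibered knot in $S^1\times S^2$, and
Proposition \ref{prop:model} is a 4-dimensional form of that description. The view
of $B_{p,q}$ in Lemma \ref{lem:torus} is well known; see Lisca and Parma
\cite[Section 3]{LP}. What we add is that a single handlebody reduces to both.

\subsection{Conventions and Assumptions}
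We write $\approx$ for orientation-preserving diffeomorphism, and we smooth
corners without comment. The lens space $L(r,s)$ is $-r/s$-surgery on the unknot,
and $\bar\xi_{st}$ is the quotient of the standard contact structure on $S^3$. Our
reference for Kirby diagrams is \cite{GS}. Results of \cite{Wil} are numbered as
in its arXiv version.

\begin{notation}
Let $I=[-1,1]$ and $D^2=I\times I$. For a compact oriented surface $S$, put
\[
  S_\pm=S\times\{\pm1\}\times\{0\}\subset\partial(S\times D^2).
\]
A simple closed curve $\gamma\subset S$ has copies $\gamma_\pm\subset S_\pm$. We
write $h(\gamma_\pm,k)$ for a 2-handle attached along $\gamma_\pm$ with framing $k$
\emph{relative to the surface $S_\pm$}.
\end{notation}

\subsection{Organization}
Section \ref{sec:model} adds the canceling pair to $A_{m,n}$. Section
\ref{sec:diffeo} performs the other cancellation, which proves Theorem
\ref{thm:diffeo} and Corollary \ref{cor:carving}. Theorem \ref{thm:main} is
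deduced in Section \ref{sec:stein}. Two short computations with congruences are
left to Section \ref{sec:algebra}.

\section{A Handle Decomposition of $A_{m,n}$}\label{sec:model}

In this section we rebuild $A_{m,n}$ starting from $F\times D^2$. Write
$F=N\cup R$, where $R=\alpha\times I$ is a thin strip around $\alpha$ and $N$ is the
closure of its complement. The surface $N$ consists of two half-disks joined by the
two bands, so it is an annulus. Its core $c$ runs forward along $b$ and backward
along $a$, and hence has class $b-a$. Being the $(-1,1)$-curve on the standard
torus, $c$ is an unknot with surface framing $-1$. In other words, $N\subset S^3$
is a Hopf band.

The first lemma is the familiar Lefschetz fibration on $B^4$ with fiber a Hopf
band (compare \cite[\S8.2]{GS}). We include the proof to fix the sign.

\begin{lem}\label{lem:hopf}
There is an orientation-preserving diffeomorphism
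\[
  (N\times D^2)\cup h(c_-,-1)\longrightarrow B^4
\]
which restricts to the natural identification of $N_+$ with $N\subset S^3$.
\end{lem}

\begin{proof}
In $N\times D^2=S^1\times B^3$, the curves $c_\pm$ have the form
$S^1\times\{\mathrm{pt}\}$, and their surface framings are the product framings.
So the left side is drawn as a dotted circle with a 2-handle along a $(-1)$-framed
meridian $c_-$, and the framed core of $N_+$ is a parallel $0$-framed meridian
$c_+$. Slide $c_+$ over $c_-$ to free it from the dotted circle, and erase the
canceling pair. This leaves $B^4$, with $c_+$ an unknot of framing $-1$. An
embedding of an annulus in $S^3$ is determined up to ambient isotopy by its framed
core, so a further isotopy takes $N_+$ to $N$.
\end{proof}

\begin{proposition}\label{prop:model}
$A_{m,n}\approx(F\times D^2)\cup h(c_-,-1)\cup h(K_+,0)$.
\end{proposition}

\begin{proof}
Let $Z=(F\times D^2)\cup h(c_-,-1)$. The product
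$R\times D^2=(\alpha\times D^2)\times I$ is a 1-handle attached to $N\times D^2$
away from $c_-$. By Lemma \ref{lem:hopf}, the pair $(Z,F_+)$ is therefore obtained
from $(B^4,N)$ as follows: attach an orientable 1-handle whose two feet touch $N$
exactly along the arcs $\alpha\times\{\pm1\}$, and extend $N$ by the strip $R$
running straight over that handle.

Yamada's pair $(S^1\times B^3,F)$ has the same description. Indeed, the dotted
circle $u$ denotes a 1-handle whose feet lie against the two sides of $\Delta$, and
whatever crosses $\Delta$ runs straight over the handle \cite[\S5.4]{GS}. The part
of $F$ crossing $\Delta$ is $R$, and the rest is $N$.

The two choices of feet are isotopic keeping $N$ fixed, by uniqueness of tubular
neighborhoods. Each foot can be shrunk toward its arc $\alpha\times\{\pm1\}$, and
there is no choice of twisting about the arc, because $N$ prescribes a normal
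direction along it. Thus $(Z,F_+)\approx(S^1\times B^3,F)$ by a map restricting to
the natural identification of $F_+$ with $F$. This map sends $K_+$ to $K$, and it
sends the surface framing of $K_+$ to the surface framing of $K$, which is $mn$.
\end{proof}

\section{The Diffeomorphism}\label{sec:diffeo}

We now cancel $h(K_+,0)$ in place of $h(c_-,-1)$. To recognize the result, we
restate the definition of $B_{p,q}$ without a diagram.

\begin{lem}\label{lem:torus}
Let $V$ be a solid torus, let $(\lambda,\mu)$ be a basis of $H_1(\partial V)$ with
$\mu$ a meridian, and let $\gamma\subset\partial V$ be a simple closed curve of
class $p\lambda+q\mu$, where $p>q\geq1$. Give $V\times I$ either orientation, and
let $W$ be the result of attaching a 2-handle along $\gamma\times\{0\}$ with
framing $-1$ relative to $\partial V\times\{0\}$. Then $W\approx B_{p,q}$. In
particular, $B_{p,q}\approx B_{p,p-q}$.
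\end{lem}

\begin{proof}
Choose a diffeomorphism $V\to S^1\times D^2$, possibly orientation-reversing, that
takes $\lambda$ and $\mu$ to the standard longitude and meridian. Its product with
one of $\pm\mathrm{id}_I$ is an orientation-preserving diffeomorphism
$V\times I\to S^1\times B^3$. It carries $\partial V\times\{0\}$ to
$S^1\times(\text{equator})$, which appears in the Kirby diagram as a standard torus
whose axis is the dotted circle. There $\gamma$ is the $(p,q)$-torus knot, braided
on $p$ strands about the axis. The torus induces the framing $pq$, so the handle
has framing $pq-1$. This is the diagram of $B_{p,q}$. The last claim follows by
writing $p\lambda+q\mu=p(\lambda+\mu)+(p-q)(-\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
Let $V$ be the 3-manifold obtained from $F\times I$ by attaching a 3-dimensional
2-handle along $K\times\{1\}$. The product of this handle with $I$ is a
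4-dimensional 2-handle attached along $K_+$ with the surface framing. Hence
\begin{equation}\label{eq:product}
  (F\times D^2)\cup h(K_+,0)=V\times I.
\end{equation}
Since $K$ is nonseparating, some diffeomorphism of $F$ takes it to $a$. The
3-dimensional 2-handle therefore cancels one 1-handle of the genus two handlebody
$F\times I$, and $V$ is a solid torus.

The torus $\partial V$ contains the once-punctured torus $F\times\{-1\}$, and this
inclusion identifies $H_1(F)$ with $H_1(\partial V)$. The curve $K\times\{-1\}$
bounds a disk in $V$, namely $K\times I$ together with the core of the 2-handle. So
$\mu=ma+nb$ is a meridian of $V$. By Lemma \ref{lem:basis}, there is a basis
$(\lambda,\mu)$ in which $c\times\{-1\}$ has class
\[
  b-a=p\lambda+q\mu .
\]

By Proposition \ref{prop:model} and \eqref{eq:product}, we have
$A_{m,n}\approx(V\times I)\cup h(c_-,-1)$. Since $F_-\subset\partial V\times\{0\}$,
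the remaining handle is attached along a curve on $\partial V\times\{0\}$ with
framing $-1$ relative to that torus. Lemma \ref{lem:torus} gives
$A_{m,n}\approx B_{p,q}$.
\end{proof}

\begin{remark}
For $2\leq m<n$, the attaching circles of $A_{m,n}$ and $B_{p,q}$ are not isotopic
in $S^1\times S^2$ \cite[Corollary 1.10]{KY}. So one cannot pass between the two
diagrams just by moving the 2-handle. The proof above shows that one extra
canceling pair is enough.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:carving}]
The 2-handle of $B_{p,q}$ corresponds to $h(c_-,-1)$. By \eqref{eq:product},
carving out its cocore $C$ leaves $V\times I\approx S^1\times B^3$. It remains to
locate $C$ in Yamada's diagram. Let $\beta\subset N$ be an arc across one band of
$F$, meeting $c$ once. The boundary of the 3-ball $\beta\times D^2$ meets $c_-$ in
one point and $F_+$ in the arc $\beta_+$. Extend this ball into $h(c_-,-1)$ by the
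product of a radius of the core with the cocore. The result is a 3-ball in
$Z\approx S^1\times B^3$ bounded by $C\cup E$, where $E\subset\partial Z$ is a disk
meeting $F_+$ exactly in $\beta_+$. So $\partial C=\partial E$ is an unknot
encircling that band, and $C$ is its spanning disk pushed into $Z$.
\end{proof}

\section{Stein Structures on $A_{m,n}$}\label{sec:stein}

The one fact that we need from Stein geometry concerns $B_{p,q}$ alone. Lekili and
Maydanskiy identify this handlebody with the quotient of the $A_{p-1}$ Milnor fiber
by a free holomorphic action of $\mathbb Z/p\mathbb Z$, and they obtain the
following.

\begin{thm}[\cite{LM}, Section 3]\label{thm:LM}
For coprime $p>q\geq1$, the manifold $B_{p,q}$ has a Stein structure $J_{p,q}$ whose
contact boundary is contactomorphic to $(L(p^2,pq-1),\bar\xi_{st})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p$, $q$ and $f$ from Theorem \ref{thm:diffeo}. Then $f_*J_{p,q}$ is a Stein
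structure on $A_{m,n}$, and $f$ restricts to a contactomorphism of the boundaries.
By Theorem \ref{thm:LM}, this Stein structure fills $(L(p^2,pq-1),\bar\xi_{st})$.

Now let $p'>q'\geq1$ be any coprime pair such that $\partial B_{p',q'}$ is
diffeomorphic to $\partial A_{m,n}$. Lemma \ref{lem:lens} gives $p'=p$ and
$q'\in\{q,p-q\}$. Hence $B_{p',q'}\approx B_{p,q}\approx A_{m,n}$, by Lemma
\ref{lem:torus} and Theorem \ref{thm:diffeo}. Conversely, diffeomorphic manifolds
have diffeomorphic boundaries.
\end{proof}

\begin{remark}
We have not compared $f_*J_{p,q}$ with the Stein structure drawn in \cite{Wil}, and
Theorem \ref{thm:main} does not require this. A known argument \cite{LS,Fos,GoS}
shows that the choice does not affect the contact boundary. Let $Q$ be the
intersection matrix of the linear plumbing with weights $-e_i\leq-2$ bounded by
$\partial A_{m,n}$. By \cite{Hon}, every tight structure is induced by a Stein
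structure on this plumbing with rotation vector $r$ satisfying $|r_i|\leq e_i-2$,
and the vectors $r=\pm(e_i-2)_i$ give $\bar\xi_{st}$. Gompf's invariant $d_3$
\cite{Gom} equals $\frac14r^TQ^{-1}r$ plus a constant. All entries of $Q^{-1}$ are
negative, so $d_3$ is least exactly at those vectors. Every Stein structure on a
rational ball has boundary invariant $d_3=-\frac12$, and by Theorem \ref{thm:main}
this is the least value. So every Stein structure on the oriented manifold
$A_{m,n}$, including that of \cite{Wil}, fills $\bar\xi_{st}$.
\end{remark}

\section{The Algebraic Details}\label{sec:algebra}

We finish with the two computations quoted above.

\begin{lem}\label{lem:basis}
Let $m,n,p,q$ be as in Theorem \ref{thm:diffeo}, and let $\mu=ma+nb$. There is a
class $\lambda$ such that $(\lambda,\mu)$ is a basis of $H_1(F)$ and
$b-a=p\lambda+q\mu$.
\end{lem}

\begin{proof}
Modulo $p=m+n$ we have $qn\equiv1$ and $qm\equiv-1$. So the class
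\[
  \lambda=\frac{b-a-q\mu}{p}=-\frac{1+qm}{p}\,a+\frac{1-qn}{p}\,b
\]
is integral. The intersection number $\mu\cdot\lambda$ equals
$\frac1p\,\mu\cdot(b-a)=\frac{m+n}{p}\,(a\cdot b)=\pm1$, so $(\lambda,\mu)$ is a
basis.
\end{proof}

\begin{lem}\label{lem:lens}
Let $p>q\geq1$ and $p'>q'\geq1$ be coprime pairs. If $L(p^2,pq-1)$ and
$L(p'^2,p'q'-1)$ are diffeomorphic, with either orientation, then $p'=p$ and
$q'\in\{q,p-q\}$.
\end{lem}

\begin{proof}
By the classification of lens spaces \cite{Rei}, $L(r,s)$ and $L(r',s')$ are
diffeomorphic if and only if $r'=r$ and $s'\equiv\pm s^{\pm1}\pmod r$. Thus $p'=p$.
The inverse of $pq-1$ modulo $p^2$ is $-pq-1$, so
\[
  pq'-1\equiv\varepsilon(\pm pq-1)\pmod{p^2}
\]
for some sign $\varepsilon$. If $\varepsilon=1$, then $q'\equiv\pm q\pmod p$. If
$\varepsilon=-1$, then reducing modulo $p$ gives $p=2$, and so $q'=q=1$.
\end{proof}

\begin{remark}
The parameters in Theorem \ref{thm:diffeo} agree with Yamada's, which he defines
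through the Euclidean algorithm and writes as $(m,n)=A(p-q,q)$. For such a pair,
\cite[Lemma 2.5]{Yam} gives $m+n=p$ and integers $s,t$ with $ns-mt=1$ and $s+t=q$.
Then $qn=1+pt$.
\end{remark}

\end{document}
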